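\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}{Definition}

\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Cox}{\hfill $\Box$}

\begin{document}

\begin{center}
{\large \bf A SUPERMARTINGALE FOR VERTEX-REINFORCED RANDOM WALK}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\noindent{\bf ABSTRACT:}
Let $V(n)$ be the occupation vector of a vertex-reinforced random walk on
$\{1,\ldots,d\}$ with a symmetric nonnegative matrix $R$. Pemantle's
convergence theorem states that $V(n)$ almost surely approaches the set of
points which are critical for the quadratic form of $R$ or at which the
associated Markov chain is reducible. This paper gives a short proof from
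first principles. If $S$ is the vector of visit counts, then
$\sum_i S_i/(RS)_i$, corrected by one explicit term, is a positive
supermartingale. Summing its drift and applying Kronecker's lemma gives the
theorem. The proof needs no coupling, mixing estimate, Poisson equation or
differential equation, and $R$ may have any pattern of zero entries.

\section{Introduction}

The subject of this paper is a random walk on $\{1,\ldots,d\}$ that favors the
states it has visited often. Fix a symmetric $d\times d$ matrix $R$ with
nonnegative entries and no zero row, an initial state $Y_0$, and initial
weights $S_1(0),\ldots,S_d(0)>0$. Writing $\F_n=\sigma(Y_0,\ldots,Y_n)$, the
walk and its weights evolve by
\begin{equation}\label{rule}
\Prob(Y_{n+1}=k\mid\F_n)=\frac{R_{Y_n,k}\,S_k(n)}{W_{Y_n}(n)},
\qquad S_k(n+1)=S_k(n)+\one_{\{Y_{n+1}=k\}},
\end{equation}
where
\[
W_i(n)=\sum_k R_{ik}S_k(n)>0 .
\]
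The occupation vector $V(n)=S(n)/\sum_k S_k(n)$ lies in the unit simplex
$\triangle$. Call $i$ and $j$ {\em neighbors}, written $i\sim j$, if
$R_{ij}>0$. This makes the state space a graph, possibly with loops.

The process was introduced by Pemantle \cite{Pe}, who starts from unit weights
and calls the initial time $d$. His proof of the convergence theorem couples
the walk to Markov chains over blocks of time, deduces that the quadratic form
of $R$ tends to increase, and then controls the passages of $V(n)$ between
nested neighborhoods of the limiting set. The method now standard is that of
Bena\"{\i}m \cite{Be}. Following M\'etivier and Priouret \cite{MP}, one solves
a Poisson equation, estimates the solution and its variation, and compares
$V(n)$ with a flow; see \cite{PR} for a recent account. This requires the
approximating chain to have a single recurrent class at every point of
$\triangle$. The method has been carried further near stable equilibria
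\cite{BT} and on complete or complete multipartite graphs with leaves
\cite{QT}.

The proof below borrows from \cite{MP,Be} the idea of correcting a Lyapunov
function by a term that depends on the position of the walk. What changes is
the function, which is chosen so that the correction is explicit and leaves no
error term. It was suggested by the continuous-time embedding of Tarr\`es
\cite{Ta,QT}, in which $1/W_i$ plays the role of a mean holding time, though
the embedding is not used. Closest in spirit is the work of Hu, Skyrms and
Tarr\`es \cite{HST} on signaling games. There too a Lyapunov function made of
ratios of counts forces a quantity to be constant on each component of a
graph. I have not seen the supermartingale of Lemma~\ref{super} elsewhere.

The notation needed to state the results is that of \cite{Pe}.

\begin{defn}
For $v\in\mathbb{R}^d$, put $N_i(v)=\sum_k R_{ik}v_k$ and
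$H(v)=\sum_i v_iN_i(v)$. Where the denominators are positive, put
$\pi_i(v)=v_iN_i(v)/H(v)$ and $M_{ik}(v)=R_{ik}v_k/N_i(v)$.
\end{defn}

\begin{defn}
The critical set $\C$ consists of those $v\in\triangle$ with $H(v)>0$ and
$\pi(v)=v$. The set $\C_0$ consists of those $v\in\triangle$ whose support
$\{i:v_i>0\}$ induces a disconnected subgraph.
\end{defn}

In \cite{Pe}, $\C_0$ is described as the set where the chain $M(v)$ is
reducible. For $i$ and $k$ in the support of $v$, the transition from $i$ to
$k$ is possible exactly when $i\sim k$, so the definition above expresses
reducibility on the support. Taking the remaining states into account could
only enlarge $\C_0$ and weaken the following statement, which is the main
theorem of \cite{Pe}.

\begin{thm}[{\cite[Theorem 1.1]{Pe}}]\label{main}
Almost surely, $\mathrm{dist}(V(n),\C\cup\C_0)\to0$.
\end{thm}

It is deduced from a sharper statement, which also restricts the limit points
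lying in $\C_0$.

\begin{thm}\label{edge}
For every pair of neighbors $i\sim j$, almost surely
\[
V_i(n)\,V_j(n)\,\bigl[N_i(V(n))-N_j(V(n))\bigr]^2\to0 .
\]
\end{thm}

The argument in \cite{Pe} treats $H$ as constant on each component of
$\C\cup\C_0$. This is proved there for the components of $\C$, but it can fail
when $\C_0$ is nonempty (see Example 1). Here $H$ is replaced by
\[
\Psi(s)=\sum_{k=1}^d\frac{s_k}{N_k(s)},\qquad s\in(0,\infty)^d ,
\]
and $\C_0$ then needs no separate treatment.

To see why $\Psi$ is a good choice, note that a visit to $i$ changes it, to
first order, by
\[
\frac{\partial\Psi}{\partial s_i}
=\frac1{N_i}-\sum_k\frac{R_{ik}s_k}{N_k^2}.
\]
If $a$ and $b$ denote the values of $1/N$ at the current state $i$ and at the
next state, this is the expected value of
\[
a-\frac{b^2}{a}=2(a-b)-\frac{(a-b)^2}{a}.
\]
The first term telescopes along the path of the walk, and the second is never
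positive. Section~\ref{prelim} turns this observation into an exact
inequality, Section~\ref{proofs} proves the two theorems, and
Section~\ref{examples} contains examples and questions.

\section{Preliminaries}\label{prelim}

For $n\ge1$ define the nonnegative $\F_n$-measurable variables
\[
a_n=\frac1{W_{Y_n}(n-1)},\qquad Z_n=\Psi(S(n-1))+2a_n,
\]
\[
D_n=\sum_k R_{Y_n,k}\,S_k(n)
\left(\frac1{W_k(n)}-\frac1{W_{Y_n}(n)}\right)^2 .
\]
Each takes finitely many values and is therefore integrable.

\begin{lem}\label{super}
For every $n\ge1$, $\E(Z_{n+1}\mid\F_n)\le Z_n-D_n$. Consequently
$\sum_n\E D_n<\infty$.
\end{lem}

\noindent Proof: Write $i=Y_n$, and let $S_k$ and $W_k$ denote values at time
$n$. The values at time $n-1$ are $S_k-\delta_{ik}$ and $W_k-R_{ki}$. Using
the symmetry of $R$,
\[
\Psi(S(n))-\Psi(S(n-1))
=a_n-\sum_k\frac{R_{ki}S_k}{W_k(W_k-R_{ki})}
\le a_n-\sum_k\frac{R_{ik}S_k}{W_k^2}.
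\]
By (\ref{rule}), $\E(a_{n+1}\mid\F_n)=\sum_kR_{ik}S_k/(W_iW_k)$. Since
$\sum_kR_{ik}S_k=W_i$, expanding the square in $D_n$ gives
\[
D_n=\sum_k\frac{R_{ik}S_k}{W_k^2}-2\,\E(a_{n+1}\mid\F_n)+\frac1{W_i}.
\]
Add the two displays and use $1/W_i\le a_n$ to obtain
\[
\Psi(S(n))-\Psi(S(n-1))+D_n\le2a_n-2\,\E(a_{n+1}\mid\F_n).
\]
This is the first assertion. Taking expectations and summing gives
$\sum_n\E D_n\le\E Z_1$, because $Z_n\ge0$. \Cox

\section{Proofs of the convergence results}\label{proofs}

In this section $n\ge1$, and $c$ and $K$ are positive constants that depend
only on $R$ and $S(0)$ and may change from line to line. In particular
$c\le S_k(n)\le Kn$ and $W_k(n)\le Kn$ for all $k$.

\medskip
\noindent Proof of Theorem~\ref{edge}: Fix distinct neighbors $i$ and $j$, and
put
\[
q_n=S_i(n)\,S_j(n)\,\bigl[W_i(n)-W_j(n)\bigr]^2 .
\]
By homogeneity, the goal is to show that $q_n/n^4\to0$.

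Let $B_n$ be the event that $Y_n$ is a neighbor of $i$ or of $j$. As $i\sim j$,
this event includes the cases $Y_n=i$ and $Y_n=j$. Each of the four factors of
$q_n$ is $O(n)$ and changes by $O(1)$ from time $n-1$ to time $n$, and none of
them changes unless $B_n$ occurs. Hence
\begin{equation}\label{step}
|q_n-q_{n-1}|\le Kn^3\,\one_{B_n}.
\end{equation}

Suppose that $Y_n\sim i$. By (\ref{rule}), the walk moves next to $i$ with
conditional probability at least $cS_i(n)/n$. If it does, then keeping only
the term $k=j$ in $D_{n+1}$ gives
\[
D_{n+1}\ge\frac{R_{ij}\,q_{n+1}}{S_i(n+1)\,W_i(n+1)^2\,W_j(n+1)^2}
\ge\frac{c\,(q_n-Kn^3)^+}{S_i(n)\,n^4},
\]
by (\ref{step}) and the bound $S_i(n+1)\le KS_i(n)$. Therefore
\[
\E(D_{n+1}\mid\F_n)\ge c\,(q_n-Kn^3)/n^5 .
\]
Exchanging $i$ and $j$ gives the same bound when $Y_n\sim j$. Thus
\[
x_n:=\frac{q_n}{n^5}\,\one_{B_n}\le K\,\E(D_{n+1}\mid\F_n)+\frac K{n^2}.
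\]
By Lemma~\ref{super}, $\sum_n x_n$ has finite expectation, so it is almost
surely finite.

Finally, (\ref{step}) gives
$q_n^2-q_{n-1}^2\le2q_n(q_n-q_{n-1})\le Kn^8x_n$. Summing,
\[
\frac{q_n^2}{n^8}\le\frac{q_0^2}{n^8}
+K\sum_{m=1}^n\Bigl(\frac mn\Bigr)^8x_m .
\]
Whenever $\sum_m x_m<\infty$, the right side tends to zero by dominated
convergence (this is Kronecker's lemma). \Cox

\medskip
\noindent Proof of Theorem~\ref{main}: Work on the almost sure event where the
conclusion of Theorem~\ref{edge} holds for all pairs of neighbors. Since
$\triangle$ is compact, it suffices to show that every limit point $p$ of
$V(n)$ outside $\C_0$ belongs to $\C$.

Each step to $i$ is taken from a neighbor of $i$, so
$p_i\le\sum_{k\sim i}p_k$. Thus $N_i(p)>0$ whenever $p_i>0$, and so $H(p)>0$.
By Theorem~\ref{edge}, $N_i(p)=N_j(p)$ for any two neighbors in the support of
$p$. The support is connected because $p\notin\C_0$, so $N_i(p)$ takes a
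single value on it. That value is $\sum_ip_iN_i(p)=H(p)$, whence $\pi(p)=p$.
\Cox

\medskip
Convergence to a point in the nondegenerate case follows as in \cite{Pe}.

\begin{cor}\label{point}
Suppose that $R_{ij}>0$ for all $i\ne j$ and that every nonzero principal
submatrix of $R$ is invertible. Then $\C$ is finite, and $V(n)$ converges
almost surely to a point of $\C$.
\end{cor}

\noindent Proof: Here $\C_0$ is empty. If $p\in\C$ has support $A$, then the
restrictions of $R$ and $p$ to $A$ satisfy $R_Ap_A=H(p)(1,\ldots,1)^T\ne0$.
So $R_A$ is invertible, and $p_A$ is the unique multiple of
$R_A^{-1}(1,\ldots,1)^T$ whose entries sum to one. Hence $\C$ is finite. A
sequence that approaches a finite set and whose increments tend to zero
converges to a point of that set. \Cox

\section{Examples and further questions}\label{examples}

\noindent Example 1: Let $R$ be the $2\times2$ identity matrix, with $Y_0=1$
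and $S(0)=(m,9m)$. The walk never moves. However large $m$ is, $H(V(n))$ falls
from $0.82$ to about $1/2$ before rising to $1$, while $\Psi$ stays equal to
$2$. The set $\C\cup\C_0$ is the whole simplex, so it has one component, and
$H$ is not constant there. Connected graphs show the same feature. If
$R_{ij}=0$ and $R_{ii}>0$, then the open segment between the $i$th and $j$th
corners of $\triangle$ lies in $\C_0$, and $H$ is not constant on it.

\medskip
\noindent Example 2: Let $R$ be the adjacency matrix of the path
$1\sim2\sim3\sim4\sim5$. Every point with support $\{1,2,4,5\}$ is in $\C_0$,
so Theorem~\ref{main} excludes none of them. At such a point $N_1=p_2$,
$N_2=p_1$, $N_4=p_5$ and $N_5=p_4$. Theorem~\ref{edge} therefore excludes all
those which fail to satisfy $p_1=p_2$ and $p_4=p_5$.

\medskip
Theorem~\ref{edge} makes $N_i(p)$ constant on each component of the support of
a limit point $p$, but it does not compare different components. If the
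constants always agree, then $\C_0$ can be removed from Theorem~\ref{main}.
This question is left open here, as is the conjecture of \cite{Pe} that $V(n)$
converges for every symmetric $R$. The further results of \cite{Pe}, on which
critical points are reached with positive probability, are not reproved.
Finally, the symmetry of $R$ used in Lemma~\ref{super} cannot simply be
dropped, since Bena\"{\i}m \cite{Be} disproved the conjectured extension to
nonsymmetric matrices.

\end{document}
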